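\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{White holes and effective naked singularities in vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An effective naked singularity is a region which can be seen from infinity and in which the curvature exceeds the cutoff scale of general relativity. Such regions have been expected to form when collapsing matter comes close to producing a genuine naked singularity. We prove that they form in four-dimensional vacuum gravity, from open sets of smooth asymptotically flat data on $\mathbb R^3$ with no symmetry imposed. The mass of the data is independent of the cutoff, and so are the bounds on their curvature and on any given number of its derivatives. The size of the data grows only as the logarithm of the cutoff. The data contain a white hole, whose blueshift produces the high curvature over an area comparable to that of the horizon. No naked singularity enters the construction.
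\end{abstract}

\noindent\textbf{Keywords.} general relativity, cosmic censorship, white hole.\qquad\textbf{PACS No.} 04.20.Dw

\section{Introduction}

Gravity can amplify curvature. A configuration which is smooth on astronomical scales may later contain a region whose curvature radius is the Planck length, and there the Einstein equations can no longer be trusted. The weak cosmic censorship conjecture~\cite{penrose} says that, for generic data, no singularity is seen from infinity.

Harada~\cite{harada} and Harada and Nakao~\cite{hn} pointed out that predictability is lost earlier, as soon as a visible region has curvature above a cutoff scale. Such a region is called an effective naked singularity, or a visible border of spacetime. They argued that it appears with nonzero probability, because data close to those of a naked singularity must reach high curvature. Their examples were the black hole threshold~\cite{choptuik} and the self-similar collapse of a perfect fluid~\cite{op}.

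Several of these examples have since been made rigorous. The fluid solution exists for small sound speed~\cite{ghj}, and the threshold solution exists near the past light cone of its singularity~\cite{rt}. Christodoulou's scalar field singularities are unstable to rough perturbations~\cite{chr} but stable in a H\"older class~\cite{zheng}. All these results concern matter in spherical symmetry. In four-dimensional vacuum, naked singularities have been constructed by Rodnianski and Shlapentokh-Rothman~\cite{rsr}. Their data have unbounded curvature components, so that every cutoff is exceeded from the start. For smooth vacuum data the evidence comes from simulations of critical collapse (see, e.g.,~\cite{bgh}). Visible high curvature has also been proposed for collisions in higher dimensions~\cite{nhm} and, on numerical grounds, near the formation of extremal charged black holes~\cite{gp}.

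Is matter needed for an effective naked singularity? Is a nearby naked singularity needed? We show that neither is. The questions have content only if the data are free of small scales, so we require the mass and the local geometry to be bounded independently of the cutoff $\Lambda$. We also control the size of the data. Linear theory suggests that a very short wave can be focused from far away, but from a distance which is a power of $\Lambda$. In our examples the size is proportional to $\ln\Lambda$. The price is that the data contain a white hole.

The physical mechanism is not new. It is the blueshift behind Eardley's instability of white holes~\cite{eardley}, which also produces the shock waves of Shenker and Stanford~\cite{ss} and has been analysed rigorously for linear waves on Kerr spacetime~\cite{dsr}. What we add is a proof for the nonlinear vacuum equations that a curvature scalar becomes arbitrarily large and stays visible. One of our waves has the scaling of Christodoulou's short pulse~\cite{chr09}. Rescalings which turn such a pulse into a nearly plane wave have been used in~\cite{ah,rt11,carruth}, and collisions of thin waves were studied in~\cite{lr}.

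\section{Schwarzschild white hole}

\subsection{Long slices}

Outside the statements of the theorems we set $2M=1$. The Kruskal metric is
\begin{equation}
g_S=-\frac4r e^{-r}\,dx\,dy+r^2d\omega^2,\qquad xy=(1-r)e^r .
\end{equation}
Here $x=-U$ and $y=-V$, so both coordinates increase towards the past. The white hole is $x,y>0$. The exterior is $x>0>y$, where $y=-e^tx$. The boosts $(x,y)\mapsto(x/X,Xy)$ are isometries.

Let $h>0$ be a small constant, to be fixed in \S\ref{sec:out}. Choose a smooth function $\Psi$ on $(0,\infty)$ with $\Psi'<0$, $\Psi(u)\le h/u$ and
\[
\Psi(u)=h/u\quad(u\le h),\qquad \Psi(2h)=-1,\qquad \Psi(u)=-u\quad(u\ge2).
\]
We consider the spacelike slices
\begin{equation}
\Sigma_\eta:\quad y=\eta\Psi(\eta x).
\end{equation}
They are all boosts of $\Sigma_1$, which is complete and has one asymptotically flat end and one cylindrical end. The cylinder is $xy=h$, that is, $r=r_h$ for a constant $r_h<1$. The part $1\le x\le h/\eta$ of $\Sigma_\eta$ is a piece of this cylinder, of length $2(1/r_h-1)^{1/2}\ln(h/\eta)$.

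Consider an ingoing wave which has unit wavelength at the mouth of the cylinder, $x\sim1/\eta$. It occupies $|y|\lesssim\eta$, so that it arrives at $x\sim1$ blueshifted by the factor $1/\eta$. If its amplitude is a small multiple of $\eta^{1/2}$, its energy remains small but its curvature is of order $\eta^{-3/2}$. A single wave contributes little to scalar invariants. We therefore let it collide with an outgoing wave emitted at $x\sim1$.

\subsection{Effective naked singularities}

We measure curvature by the Kretschmann scalar $K=R_{abcd}R^{abcd}$. A point is \emph{visible} if a future-directed causal curve joins it to future null infinity.

We consider vacuum data $(\bar g,\bar k)$ whose end differs from a static Schwarzschild slice $(\bar g_m,0)$, of some mass $m$, by a remainder with finite norm
\begin{equation}\label{eq:norm}
\sum_{j\le N}\big\|(r\nabla)^j(\bar g-\bar g_m,\;r\bar k)\big\|_{L^2},
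\end{equation}
where $N$ is large. Two such data sets are close if their masses are close, their remainders are close in this norm, and they are close in $C^N$ on the complement of the end.

\begin{theorem}\label{th1}
For every integer $n\ge0$ there is a constant $C$ with the following property. For all $M>0$ and $\Lambda\ge C/M$ there are smooth complete vacuum data $(\bar g,\bar k)$ on $\mathbb R^3$ such that:
\begin{enumerate}
\item[(i)] Outside a compact ball the data are the part $r\ge3M$ of a slice of the Schwarzschild spacetime of mass $M$, independent of $\Lambda$. The ball has diameter at most $CM\ln(M\Lambda)$ and volume at most $CM^3\ln(M\Lambda)$.
\item[(ii)] The injectivity radius is at least $M/C$, and for $j\le n$
\[
|\nabla^j\mathrm{Riem}(\bar g)|\le CM^{-2-j},\qquad|\nabla^j\bar k|\le CM^{-1-j}.
\]
\item[(iii)] The maximal Cauchy development contains a compact region of visible points on which $K>\Lambda^4$. This region contains a spacelike surface of area greater than $M^2$, and its four-volume is greater than $C^{-1}(M\Lambda)^{4/3}\Lambda^{-4}$.
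\item[(iv)] Property (iii) holds for all vacuum data sufficiently close to $(\bar g,\bar k)$, with no symmetry assumed.
\end{enumerate}
\end{theorem}

By (iv), effective naked singularities have nonzero probability in every ensemble which gives positive weight to open sets. The next statement shows that they accumulate at a slice of the Schwarzschild spacetime itself.

\begin{theorem}\label{th2}
For all $n$, $\delta>0$ and $\Lambda>0$ there are smooth vacuum data on $\Sigma_1$ which differ from the Schwarzschild data by less than $\delta$ in the uniform $C^n$ norm, agree with them for $r\ge3M$, and develop visible points with $K>\Lambda^4$.
\end{theorem}

\subsection{Known results}

Besides the usual Cauchy stability, we use three results.

\paragraph{(A) Characteristic problem.} On the product of a rectangle and $S^2$, consider metrics
\begin{equation}\label{eq:dn}
g=-2\Omega^2dx\,dy+\gamma_{AB}(d\theta^A-b^Ady)(d\theta^B-b^Bdy),
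\end{equation}
with null generators $\underline L=\partial_x$ and $L=\partial_y+b^A\partial_A$. Data are given on the two future sides or on the two past sides of the rectangle. They consist of $\Omega$ and $\gamma$ on both sides, $b$ on the side $x=\mathrm{const}$, and $\partial_xb$ on the corner sphere. The only constraint is the Raychaudhuri equation on each side. For the generator $L$ it reads
\begin{equation}\label{eq:ray}
L\tr\chi+\tfrac12(\tr\chi)^2+|\hat\chi|^2=(L\ln\Omega^2)\tr\chi,\qquad\chi=\tfrac12\mathcal L_L\gamma,
\end{equation}
where $\hat\chi$ is the trace-free part of $\chi$.

The data determine at most one vacuum metric (\ref{eq:dn}). Suppose that they depend smoothly on parameters $(q,a)$, with $q$ in a compact set, and that for $a=0$ they are induced by a smooth family of vacuum metrics on the closed rectangle. Then for small $|a|$ the solution exists on the whole rectangle and is smooth in the coordinates and in $(q,a)$. These statements also hold locally in $\theta$, within the domain of dependence.

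Existence, uniqueness and continuous dependence are due to Rendall~\cite{rendall}; see~\cite{cp} for this form of the data and~\cite{luk} for the gauge. The statement about parameters is Cauchy stability carried through Rendall's reduction, with the known solution as the target of the wave-map gauge. The reduction uses ordinary differential equations along the generators and Borel's lemma, and the form (\ref{eq:dn}) is recovered from the geodesic equation. Each of these steps is smooth in parameters.

\paragraph{(B) Local deformation of the constraints~\cite{cs,cd}.} Let $D_0$ be smooth vacuum data on a compact domain with smooth boundary. Let $\mathcal K$ be its space of Killing initial data, and $\zeta\ge0$ a bump function in the interior. Let $D$ be smooth data close to $D_0$ which satisfy the constraints outside a fixed compact subset of the interior. Then there is a smooth correction, vanishing to infinite order at the boundary, after which the value of the constraint map lies in $\zeta\mathcal K$. The correction depends continuously on $D$. Its $C^n$ norm is bounded by a constant times $\|D-D_0\|_{C^{n'}}$, for some $n'=n'(n)$. The construction is canonical once the weights are chosen, so it respects any finite symmetry group of $D_0$, $D$ and $\zeta$.

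\paragraph{(C) Exterior stability~\cite[Theorem 1.1]{hintz}; see also~\cite{kn}.} Suppose that vacuum data on $\{r>3\}$ have sufficiently small norm (\ref{eq:norm}), with $m=1/2$. Then their development contains the region $t\ge0$, $r_*-t>4$, where $r_*=r+\ln(r-1)$. There $g=g_S+r^{-1}H$, where $H$ is uniformly bounded and $H(\partial_t+\partial_{r_*},\partial_t+\partial_{r_*})=O(r^{-1/3})$.

It follows that the outgoing radial curves with $d(t-r_*)/dr=r^{-5/4}$ are timelike for large $r$. Along them $t-r_*$ has a finite limit. Hence there is a constant $r_0>3$ such that, for all these data, the points of the initial slice with $r>r_0$ are visible.

\section{Collision of two gravitational waves}

We construct the spacetime first and read off the data on $\Sigma_\eta$ afterwards. The difficulty is to control the solution along a cylinder whose length tends to infinity. Iterating a local estimate would lose a power of $\eta$. We shall instead use boosts to reach each point of the cylinder by at most four characteristic problems, each smooth in its parameters.

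\subsection{Thin rectangles}

Some of our rectangles are very small compared with the sphere. On a fixed rectangle in coordinates $(\hat x,\hat y)$ we therefore consider
\begin{equation}\label{eq:thin}
g=-2\sigma^2\Omega^2d\hat x\,d\hat y+\gamma_{AB}(d\theta^A-\sigma^2\beta^Ad\hat y)(d\theta^B-\sigma^2\beta^Bd\hat y).
\end{equation}

\begin{lemma}\label{lem:thin}
Let the characteristic data for $(\Omega,\gamma,\beta)$ be smooth in $(\sigma,q,a)$, where $\sigma\in[0,\sigma_0]$ and $q$ lies in a compact set, and let them satisfy the constraints for $\sigma>0$. Suppose that for $a=0$ they are induced by vacuum metrics whose $(\Omega,\gamma,\beta)$ are smooth in all variables up to $\sigma=0$. Then there is $a_0>0$ such that the solution exists on the whole rectangle for $|a|\le a_0$ and $0<\sigma\le\sigma_0$, and $(\Omega,\gamma,\beta)$ are smooth in all variables up to $\sigma=0$.
\end{lemma}

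\begin{proof}
For $\sigma$ bounded away from zero this is (A). For small $\sigma$, let $\exp$ be the exponential map of the round sphere at the north pole. For $\rho\in SO(3)$ put $\theta=\rho\exp(\sigma z)$ with $z\in\mathbb R^2$. Then $\hat g=\sigma^{-2}g$ takes the form
\begin{equation}\label{eq:hat}
\hat g=-2\Omega^2d\hat x\,d\hat y+\gamma_{AB}(dz^A-\hat b^Ad\hat y)(dz^B-\hat b^Bd\hat y),\qquad\hat b=\sigma\beta .
\end{equation}
The components are those in the chart $\rho\exp$, evaluated at $\sigma z$.

On any fixed disc in $z$, the data for $\hat g$ are smooth in $(\sigma,\rho,q,a)$ and nondegenerate, also at $\sigma=0$. The same is true of the solution for $a=0$. By continuity the constraints, and for $a=0$ the vacuum equations, hold at $\sigma=0$. Causal curves in the rectangle move a bounded distance in $z$, so we can choose the disc large enough to determine the solution on $|z|\le1$. By (A), with $\sigma$ and $\rho$ included among the parameters, this solution exists for small $|a|$ and is smooth in all variables.

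For $\sigma>0$ the solutions for different $\rho$ agree on overlaps by uniqueness, and so define a vacuum metric on the whole sphere. Its components at the point $\rho\exp(0)$ are those of $\hat g$ at $z=0$. They are smooth in $\rho$, which means that $\Omega$, $\gamma$ and $\sigma\beta$ are smooth tensor fields on $S^2$ up to $\sigma=0$.

At $\sigma=0$ the data are invariant under translations of $z$ and under $z\mapsto-z$. By uniqueness so is the solution, and hence $\hat b=0$ there. Thus $\beta=\hat b/\sigma$ is smooth as well.
\end{proof}

\subsection{Outgoing wave}\label{sec:out}

Both waves are produced by changing the conformal metric on a null hypersurface. We use the smooth trace-free tensor
\[
T=\sin^2\vartheta\,(d\vartheta^2-\sin^2\vartheta\,d\varphi^2),\qquad|T|^2=2\sin^4\vartheta,
\]
on the unit sphere. It is invariant under the group $D_2$ of rotations by $\pi$ about the three coordinate axes. By uniqueness, so are all the solutions constructed below.

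Suppose that $\gamma$ satisfies (\ref{eq:ray}). Let $\mathring T$ be the trace-free part of the endomorphism $\gamma^{-1}T$. Given a function $w$, we keep $\Omega$ and $b$ and replace $\gamma$ by
\begin{equation}\label{eq:mod}
\gamma'=\phi^2\,\gamma\exp(w\mathring T).
\end{equation}
The exponential factor does not change the area element. Hence the Raychaudhuri equation for $\gamma'$ is the linear equation
\begin{equation}\label{eq:phi}
L^2\phi+(\tr\chi-L\ln\Omega^2)L\phi+\tfrac12\big(|\hat\chi'|^2-|\hat\chi|^2\big)\phi=0 .
\end{equation}
Here $|\hat\chi'|^2$ is the squared shear of $\gamma'$, which does not depend on $\phi$. The same formulae hold with $\underline L$ in place of $L$.

Let $\Pi$ be the static slice $y=-e^{t_0}x$, with $t_0$ chosen so that $r=3$ at $x=3$. Choose $x_*>3$ so that $r>r_0$ on $\Pi$ for $x\ge x_*$, and put $x_1=x_*+2$. Fix a smooth function $F(x)$ which vanishes for $x\ge x_1-1/2$ and has $F''=1$ on $[x_*,x_*+1]$. We require $2h(x_1+1)\le1/2$.

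We solve towards the future on the rectangle
\[
1\le x\le x_1,\qquad-e^{t_0}x_1-1\le y\le2h .
\]
On $x=x_1$ and on the corner we take the Schwarzschild data. On $y=2h$ we take (\ref{eq:mod}) with $w=\epsilon F(x)$ and $\phi=1$ near $x_1$. By (A) there is a solution $g_\epsilon$ for small $\epsilon$, and it is smooth in $(h,\epsilon)$ up to $h=0$. It equals $g_S$ near $x=x_1$, and we extend it by $g_S$ to $x\ge x_1$.

Define
\[
\underline\alpha_{AB}=R(\underline L,\partial_A,\underline L,\partial_B),\qquad\alpha_{AB}=R(L,\partial_A,L,\partial_B).
\]
For $\epsilon=0$ we have $\underline\alpha=0$. For $h=0$ the data lie on the horizon $y=0$, where $r$ and $\Omega$ are constant. Then $\phi=1+O(\epsilon^2)$ and $\underline\alpha=-\frac12\partial_x^2\gamma+O(\epsilon^2)$ on $y=0$. Smoothness in $(h,\epsilon)$ gives
\begin{equation}\label{eq:alphabar}
\underline\alpha=-\tfrac12\epsilon\,\big(F''T+O(h+\epsilon)\big)\qquad\text{on }y=0 .
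\end{equation}
We now fix $h$ so small that the error $O(h)$ is less than $1/100$ in norm. From here on, constants may depend on $h$, $\Psi$ and the number of derivatives, but never on $\eta$.

\subsection{Ingoing wave}

Fix a smooth function $f$, compactly supported in $(-1,0)$, with $f''=1$ on $[-2/3,-1/3]$. Put $\eta=s^2$, where $0<\eta\le2h$. We keep $g_\epsilon$ in $y\le-\eta$ and solve towards the \emph{past} in $x\ge1$, $y\ge-\eta$. On $y=-\eta$ and on the corner we take the data of $g_\epsilon$. On $x=1$ we modify the data of $g_\epsilon$ by (\ref{eq:mod}), with
\[
w=a\,s\,f(y/\eta),\qquad\phi=1\ \text{ near }y=-\eta .
\]

Let us first examine $\phi$. Put $\hat y=y/\eta\in[-1,1]$ and $\hat L=\eta L=\partial_{\hat y}+s^2b$. With respect to $\hat L$, the shear of $g_\epsilon$ is $s^2$ times a smooth function of $(s,a,\epsilon,\hat y,\theta)$, and the change in the shear is $as$ times such a function. Thus, when (\ref{eq:phi}) is written in terms of $\hat L$, its coefficients are smooth and the last one contains the factor $as^2$. It follows that
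\begin{equation}\label{eq:psi}
\phi=1+as^2\psi,\qquad L\phi=a\hat L\psi,
\end{equation}
with $\psi$ smooth up to $s=0$. For $y\ge0$ we have $w=0$, and (\ref{eq:phi}) is an equation with smooth coefficients in $y$ itself. By (\ref{eq:psi}) its initial values at $y=0$ are smooth in $(s,a,\epsilon)$. Hence so is $\phi$ on $0\le y\le h$, and $\phi>0$ for small $a$.

We solve on the following rectangles, where $1\le X\le2h/\eta$:
\[
\begin{array}{llllll}
 & \text{range of }x & \text{range of }y & \hat x & \hat y & (\sigma^2,\beta)\\[2pt]
\mathrm I & [1,x_1+1] & [-\eta,\eta] & x & y/\eta & (\eta,\;b)\\
\mathrm{II} & [1,x_1+1] & [0,h] & x & y & (1,\;b)\\
\mathrm{III}_X & [x_1,x_1+X] & [-\eta,\eta] & (x-x_1)/X & y/\eta & (X\eta,\;b/X)\\
\mathrm{IV}_X & [x_1,x_1+X] & [0,h/X] & (x-x_1)/X & Xy/h & (h,\;b/X)
\end{array}
\]
Each is a fixed rectangle in $(\hat x,\hat y)$, on which the metric has the form (\ref{eq:thin}) with the stated $\sigma$ and $\beta$. In each of them $|xy|\le1/2$, and the solution for $a=0$ is $g_\epsilon$. The amplitude $\epsilon$ is treated as a parameter in a compact interval $[0,\epsilon_0]$.

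\emph{Rectangle} I. The data are smooth in $(s,a,\epsilon)$ by (\ref{eq:psi}). Lemma~\ref{lem:thin} with $\sigma=s$ gives a solution which is smooth in these parameters up to $s=0$.

\emph{Rectangle} II. The data on $y=0$, and $\partial_xb$ on the corner, come from I. The data on $x=1$ were examined above. All are smooth in $(s,a,\epsilon)$, and by (A) so is the solution.

\emph{Rectangle} $\mathrm{III}_X$. We use the parameters
\[
\mu=X^{-1/2}\in[0,1],\qquad\nu=(X\eta)^{1/2}\in[0,\sqrt{2h}],\qquad\text{so that}\quad s=\mu\nu .
\]
The data $(\Omega,\gamma,\beta=\mu^2b)$ on $x=x_1$ come from I, and are therefore smooth in $(\mu,\nu,a,\epsilon)$. The data on $y=-\eta$, the corner data and the solution for $a=0$ are those of Schwarzschild. They have $\beta=0$, and their $\Omega$ and $\gamma$ are smooth functions of
\[
xy=\nu^2(x_1\mu^2+\hat x)\hat y .
\]
Lemma~\ref{lem:thin} with $\sigma=\nu$ gives a solution which is smooth in $(\mu,\nu,a,\epsilon)$.

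\emph{Rectangle} $\mathrm{IV}_X$. The data on $y=0$ come from $\mathrm{III}_X$, which has the same coordinate $\hat x$. The data on $x=x_1$ come from II, evaluated at $y=h\mu^2\hat y$, with $\beta=\mu^2b$. On the corner $\partial_{\hat x}\beta=\partial_xb$, which also comes from II. For $a=0$ the solution is Schwarzschild, with $xy=h(x_1\mu^2+\hat x)\hat y$. All of these are smooth in $(\mu,\nu,a,\epsilon)$, and by (A) so is the solution.

In each step the constraints hold, because the data are either induced by a vacuum metric or obtained from (\ref{eq:phi}). At $\mu=0$ or $\nu=0$ they hold by continuity. All parameter ranges are compact. Hence a single $a_0>0$ serves for all $\eta$ and $X$, and in each rectangle
\begin{equation}\label{eq:Oa}
(\Omega,\gamma,\beta)-(\Omega,\gamma,\beta)\big|_{a=0}=O(a)
\end{equation}
uniformly, together with any given number of derivatives in $(\hat x,\hat y,\theta)$.

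Neighbouring rectangles overlap in a rectangle of positive width, on which their solutions have the same data and therefore agree. For the same reason the solution equals $g_\epsilon$ near $y=-\eta$. We thus have a single smooth vacuum metric $g$. For small $\eta$ it is defined on the region between $\Sigma_\eta$ and $\Pi$,
\[
W=\{x\ge1,\ -e^{t_0}x\le y\le\eta\Psi(\eta x)\}.
\]
Indeed, a point of $W$ with $y\ge-\eta$ has $x\le2h/\eta$ and $y\le h/x$. It lies in I or II if $x\le x_1$, and in $\mathrm{III}_x$ or $\mathrm{IV}_x$ otherwise.

\subsection{Curvature at the collision}

The two waves cross in the region
\[
O=\{x_*\le x\le x_*+1,\ \ -2\eta/3\le y\le-\eta/3,\ \ |\cos\vartheta|\le1/2\},
\]
which for small $\eta$ lies in $W$ and in rectangle I.

\begin{lemma}\label{lem:K}
Fix $a,\epsilon>0$ sufficiently small. Then $K\ge2a\epsilon\,\eta^{-3/2}$ on $O$ for all sufficiently small $\eta$.
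\end{lemma}

\begin{proof}
We use the metric $\hat g=g/\eta$ of (\ref{eq:hat}) for rectangle I. It is smooth in $(s,a,\epsilon,\rho)$, and $K(g)=\eta^{-2}K(\hat g)$. Let $\hat\alpha$ and $\hat{\underline\alpha}$ be its curvature components along $\hat L$ and $\underline L$. Under the rescaling, $\hat\alpha=\eta^2\alpha$ and $\hat{\underline\alpha}=\underline\alpha$.

At $s=0$ the data do not depend on $a$, so the solution is that for $a=0$. It is the plane wave
\[
-2\Omega(x)^2dx\,d\hat y+\gamma_{AB}(x)\,dz^Adz^B
\]
whose coefficients are those of $g_\epsilon$ on $y=0$. The only nonzero curvature component of a plane wave is $\hat{\underline\alpha}$, and here it is given by (\ref{eq:alphabar}). Hence all other components of the curvature of $\hat g$ in the frame $(\hat L,\underline L,\partial_z)$ are $O(s)$.

The scalar $K$ is quadratic in these components, and it pairs $\hat{\underline\alpha}$ only with $\hat\alpha$. Since $\hat g(\hat L,\underline L)=-\Omega^2$, we obtain
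\begin{equation}\label{eq:Khat}
K(\hat g)=8s\,\Omega^{-4}\langle\underline\alpha,A\rangle_\gamma+O(s^2),\qquad A=\partial_s\hat\alpha\big|_{s=0},
\end{equation}
where $\Omega$, $\gamma$ and $\underline\alpha$ are those of $g_\epsilon$ on $y=0$.

The tensor $A$ is smooth in $(a,\epsilon)$. It vanishes for $a=0$, because then $\hat\alpha=O(s^4)$. For $\epsilon=0$, compare $\hat g$ with the exact vacuum plane wave
\[
-\frac4e\,dx\,d\hat y+\phi_0(\hat y)^2\big[\exp\big(asf(\hat y)T_0\big)\big]_{AB}\,dz^Adz^B .
\]
Here $T_0$ is the value of $T$ at $z=0$, and $\phi_0=1+O(s^2)$ solves the Raychaudhuri equation.

The characteristic data of the two metrics differ by $s^2$ times smooth functions. Replace this factor $s^2$ by an independent parameter in the freely specifiable data, and solve (\ref{eq:ray}) for the conformal factor. By (A) the solution is smooth in the new parameter, so the two metrics differ by $O(s^2)$. For the plane wave, $\hat\alpha=-\frac12asf''T_0+O(s^2)$. Therefore
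\[
A=-\tfrac12a\,\big(f''T+O(\epsilon)\big).
\]

On $y=0$ we have $\Omega^2=2/e+O(\epsilon)$ and $\gamma=d\omega^2+O(\epsilon)$. On $O$ we have $f''=F''=1$. Substituting in (\ref{eq:Khat}), we find
\[
K(g)=a\epsilon\,\eta^{-3/2}\big(e^2\sin^4\vartheta+E+O(\epsilon)\big)+O(\eta^{-1}),
\]
where $E$ comes from the error $O(h)$ in (\ref{eq:alphabar}) and $|E|<1$. Finally, $e^2\sin^4\vartheta\ge9e^2/16>4$ on $O$.
\end{proof}

\section{Initial data}

\subsection{Data on the long slice}\label{sec:slice}

We claim that the data induced by $g$ on $\Sigma_\eta\cap\{x\ge1\}$ differ from the Schwarzschild data by $O(a+\epsilon)$ in the uniform $C^n$ norm, for every $n$ and uniformly in $\eta$.

For $x\ge2h/\eta$ we have $y\le-\eta$, and the data are exactly those of Schwarzschild. This part contains the whole region $r\ge3/2$ of the slice. For $x\le x_1$ the slice lies in rectangle II, and the claim follows from (\ref{eq:Oa}) and $g_\epsilon-g_S=O(\epsilon)$.

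Consider a point of the slice with $x=X$, where $x_1\le X\le2h/\eta$. We use the boosted coordinates $\tilde x=x/X$, $\tilde y=Xy$. In them the metric has the form (\ref{eq:dn}) with coefficients $(\Omega,\gamma,b/X)$, which are the quantities estimated in (\ref{eq:Oa}), and $\partial_{\tilde x}=\partial_{\hat x}$. There are two cases.
\begin{itemize}
\item If $y\ge0$, the point lies in $\mathrm{IV}_X$, where $\partial_{\tilde y}=h^{-1}\partial_{\hat y}$.
\item If $y<0$, then $X\eta\ge h$ and the point lies in $\mathrm{III}_X$, where $\partial_{\tilde y}=(X\eta)^{-1}\partial_{\hat y}$.
\end{itemize}
In both cases $g-g_S=O(a)$ at this point, together with its derivatives in the boosted coordinates.

Near $\tilde x=1$ the slice is $\tilde y=X\eta\,\Psi(X\eta\tilde x)$. These hypersurfaces form a compact family of spacelike hypersurfaces of $g_S$, because they all coincide with $\tilde x\tilde y=h$ when $X\eta\le h/2$. This proves the claim. In particular, $\Sigma_\eta$ is spacelike for $g$.

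\subsection{Gluing on the cylinder}

The data must now be completed beyond $x=1$. Let $Z_m$ denote the data on the cylinder $r=r_h$ in the white hole of mass $m$. Their metric is
\[
\bar g=(2m/r_h-1)\,dt^2+r_h^2d\omega^2 .
\]
Gluing on such a cylinder to a Kerr interior was carried out by Li and Mei~\cite{lm}. Our discrete symmetry allows us to glue to Schwarzschild.

\begin{lemma}\label{lem:glue}
Fix a compact interval $I$ of $t$ and an integer $n$. Let $D$ be smooth $D_2$-invariant vacuum data on $I\times S^2$, with $\delta=\|D-Z_{1/2}\|_{C^{n'}}$ sufficiently small. Then there are a mass $m=1/2+O(\delta)$ and smooth vacuum data which equal $D$ near a prescribed end of $I$, equal $Z_m$ near the other end, and are within $O(\delta)$ of $Z_{1/2}$ in $C^n$.
\end{lemma}

\begin{proof}
Let $|m-1/2|\le B\delta$, where $B\ge1$ will be chosen. Interpolate between $D$ and $Z_m$ with a cutoff function of $t$, and apply (B) on a slightly shorter interval. The resulting data are within $O(B\delta)$ of $Z_{1/2}$.

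The Killing initial data of $Z_{1/2}$ are $\partial_t$ and the three rotations, and only the multiples of $\partial_t$ are $D_2$-invariant. Hence the Hamiltonian constraint holds, and the momentum constraint equals $\lambda(m)\zeta\partial_t$ for a continuous function $\lambda$. We must find a zero of $\lambda$.

Let $P^{ij}=(\bar k^{ij}-\bar g^{ij}\tr\bar k)\sqrt{\det\bar g}$. Contract the momentum constraint with $\partial_t$ and integrate by parts. This gives
\[
\lambda\int\zeta|\partial_t|^2=\Big[\int_{S^2}P^{tj}\bar g_{tj}\Big]_{\partial I}-\frac12\int_{I\times S^2}P^{ij}\partial_t\bar g_{ij}.
\]
In the last term we may replace $P$ by its value $P_0$ for $Z_{1/2}$, with an error $O(B^2\delta^2)$. Since $P_0$ does not depend on $t$, the right-hand side is then the difference between the values at the two ends of
\[
Q=\int_{S^2}\big(P^{tj}\bar g_{tj}-\tfrac12P_0^{ij}\bar g_{ij}\big).
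\]

For $Z_m$ one finds $P^{tt}=-2r_h\sin\vartheta$, and therefore $Q=-8\pi m+\mathrm{const}$. At the other end, $Q$ differs from its value for $Z_{1/2}$ by $O(\delta)$, with a constant independent of $B$. Thus
\[
\lambda\int\zeta|\partial_t|^2=\pm8\pi(m-\tfrac12)+O(\delta)+O(B^2\delta^2).
\]
For $B$ large and then $\delta$ small, $\lambda$ has opposite signs at $m=1/2\pm B\delta$, and so it has a zero.
\end{proof}

We apply the lemma on the part $1\le x\le2$ of $\Sigma_\eta$, where $t=\ln(h/x^2)$. The data are unchanged for $x\ge2$. Near $x=1$ they become $Z_{m'}$, with $m'=1/2+O(a+\epsilon)$.

\subsection{Regular centre}\label{sec:cap}

To obtain the topology $\mathbb R^3$ we need vacuum data on a ball which end in a Schwarzschild cylinder. We start from a critical sequence of the kind introduced by Beig and \'O Murchadha~\cite{bom}.

Let $g_\tau$ be the Berger metric on the group $S^3$ of unit quaternions, in which the Hopf fibres are stretched by the factor $\tau<2$. Its scalar curvature is the constant $R_\tau=8-2\tau^2>0$. Conjugation by $i$, $j$ and $k$ is an isometric action of $D_2$, which fixes the identity and acts on its tangent space in the standard way. Let $G>0$ solve
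\[
(-8\Delta+R_\tau)G=32\pi\delta_{\mathrm{id}} .
\]
Then $G^4g_\tau$ has zero scalar curvature away from the identity, and so defines time-symmetric vacuum data.

The mean value of $G$ is $1/\kappa$, where $\kappa=R_\tau\mathrm{Vol}(g_\tau)/32\pi$, and $\kappa\to0$ as $\tau\to2$. On functions of mean zero, the operator $-8\Delta+R_\tau$ remains uniformly invertible in this limit. Hence
\[
G=1/\kappa+1/d+O(1)
\]
uniformly, where $d$ is the distance from the identity. Write normal coordinates at the identity as $\kappa z$, with $z\in\mathbb R^3$. By elliptic regularity,
\[
\kappa^2G^4g_\tau\longrightarrow(1+1/|z|)^4dz^2
\]
smoothly on compact subsets of $\mathbb R^3\setminus\{0\}$. The limit is the time-symmetric Schwarzschild slice with both of its ends. After a constant rescaling it is the slice $y=-x$ of $g_S$, with $x\to-\infty$ as $|z|\to\infty$. For $\tau<2$, the side $x\to-\infty$ is closed off smoothly by the rest of $S^3$.

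In the Kruskal spacetime, choose a spacelike hypersurface given by a decreasing function $y(x)\ge-x$, with $xy\le h$, which equals $-x$ for $x\le-1$ and $h/x$ for $1\le x\le3$. Its part $-1\le x\le3$ lies in the past domain of dependence of a compact part of the slice $y=-x$. We evolve the data $\kappa^2G^4g_\tau$, rescaled as above, to the past in a $D_2$-invariant gauge. By Cauchy stability, for $\tau$ close to $2$ the development contains a hypersurface close to the chosen one.

Together with the part $x\le-1$ of the original slice, this gives $D_2$-invariant vacuum data on a ball. On a collar of its boundary they are arbitrarily close to $Z_{1/2}$. By Lemma~\ref{lem:glue} we can make them equal to some $Z_{m''}$ near the boundary. We fix one such ball once and for all.

Rescale the ball by the factor $m'/m''$, so that it ends in a cylinder in the white hole of mass $m'$. The radius of this cylinder may differ slightly from $r_h$. We join it to $Z_{m'}$ by a hypersurface $r=r(t)$ in the same white hole, which is spacelike if $r(t)$ varies slowly. This gives smooth complete vacuum data on $\mathbb R^3$. The added part belongs to a compact family, parametrised by $m'$.

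\subsection{Visibility and stability}

We can now prove Theorem~\ref{th1}. By scaling we may take $2M=1$. Given $n$, fix $a,\epsilon>0$ small enough for Lemmas~\ref{lem:K} and~\ref{lem:glue} and for the use of (C) below. For large $\Lambda$, define $\eta$ by
\[
a\epsilon\,\eta^{-3/2}=\Lambda^4 .
\]

The data consist of a ball from a compact family, a nearly homogeneous cylinder of length $O(\ln(1/\eta))$, and a small perturbation of a fixed exterior part. Properties (i) and (ii) therefore follow from \S\ref{sec:slice}--\S\ref{sec:cap}.

Along a past-directed causal curve in $W$, neither $x$ nor $y$ decreases. Such a curve stays in a compact set until it meets $\Sigma_\eta$. Hence $W\cap\{x>2\}$ is a development of the part $x>2$ of the data, which was not changed by the gluing, and it embeds in the maximal development. It contains $O$, where $K>\Lambda^4$ by Lemma~\ref{lem:K}. The surfaces of constant $x$ and $y$ in $O$ have area close to $2\pi=8\pi M^2$. The four-volume of $O$ is comparable to $\eta$, that is, to $\Lambda^{4/3}\Lambda^{-4}$.

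The slice $\Pi$ lies in $y\le-\eta$, where $g=g_\epsilon$. The data on its part $x>3$, that is, $r>3$, differ from the Schwarzschild data by $O(\epsilon)$, and only for $x\le x_1$. They do not depend on $\eta$ or $a$. So (C) applies if $\epsilon$ is small. From any point of $O$, the future-directed generator of $x=\mathrm{const}$ reaches $\Pi$ at $x\ge x_*$, where $r>r_0$. Every point of $O$ is therefore visible, which proves (iii).

For (iv), fix $\Lambda$ and consider nearby data. After a rescaling by a factor close to one, we may assume that their mass is $1/2$. The slices $\Sigma_\eta$ and $\Pi$ are separated at infinity by a finite Killing time. We use Cauchy stability on a compact part of $W\cap\{x\ge5/2\}$. In the far region, where $g=g_S$, we use the usual finite-time weighted energy estimates in wave-map gauge.

These show that the development of the nearby data contains a region close to $O$, and a slice close to $\Pi\cap\{x>3\}$ whose data still satisfy the hypothesis of (C). The inequalities in (iii) are strict, so they persist. The generators used above can be replaced by timelike curves which also end at $r>r_0$, and these remain timelike. This proves (iv) and completes the proof of Theorem~\ref{th1}.

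For Theorem~\ref{th2}, we continue the data beyond $x=1$ by the infinite cylinder $Z_{m'}$ instead of the ball, and identify $\Sigma_\eta$ with $\Sigma_1$ by a boost. The data then differ from the Schwarzschild data by $O(a+\epsilon)$ in the uniform $C^n$ norm, and agree with them for $r\ge3M$. We first choose $a$ and $\epsilon$ so that this difference is less than $\delta$, and then choose $\eta$ so that $a\epsilon\eta^{-3/2}\ge\Lambda^4$. The argument for visibility is unchanged. \qed

\section{Summary}

We have proved that effective naked singularities form from open sets of smooth vacuum data on $\mathbb R^3$, for every value of the cutoff. Neither matter, nor symmetry, nor a nearby naked singularity is required. The data have fixed mass and uniformly bounded geometry, and the visible curvature is exponential in their length. For a solar mass and the Planck cutoff, the factor $\ln(M\Lambda)$ in Theorem~\ref{th1} is only about $87$, although we have not estimated the constant in front of it. It follows that the mass and the local geometry of the data cannot bound the curvature seen from infinity.

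The result has limitations. The data contain a white hole, so they do not describe collapse from a regular past. The open sets depend on the cutoff, and we give no lower bound on their probability. The curvature is finite in the region we have constructed, so the classical censorship conjecture is not contradicted. Whether a compact family of smooth vacuum data on $\mathbb R^3$ can produce unbounded visible curvature is not settled here.

\end{document}
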